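\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Csc}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\Cco}{\operatorname{Conv}_{\rm coe}(\R^n)}
\newcommand{\Cb}{\operatorname{Conv}_{\rm b}(\R^n)}
\newcommand{\LC}{\operatorname{LC}(\R^n)}
\newcommand{\oZ}{\mathrm{Z}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\oW}{\mathrm{W}}
\newcommand{\Gr}{\operatorname{G}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\proj}{\operatorname{proj}}
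\newcommand{\per}{\operatorname{per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ind}{{\mathbf I}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\infconv}{\mathbin{\Box}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[The Hadwiger Theorem without Vertical Invariance]{The Hadwiger Theorem on Convex Functions\\ without Vertical Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous, rigid motion invariant valuations on super-coercive and on coercive convex functions on $\R^n$ are classified. Invariance under the addition of constants is not assumed. The valuations are improper integrals of Cauchy--Kubota type whose integrands are uniquely determined and are, in general, distributions. A Hadwiger theorem for homogeneous valuations on log-concave functions follows.
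\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The basic Euclidean invariants of a convex body $K$ in $\R^n$ are its intrinsic volumes $V_0(K),\dots,V_n(K)$. Up to a constant factor, $V_j(K)$ is the mean $j$-dimensional volume of the orthogonal projection $\proj_EK$, where $E$ runs through the Grassmannian $\Gr(n,j)$ with its invariant probability measure. On the space $\cK^n$ of convex bodies, each $V_j$ is continuous in the Hausdorff metric and is a \emph{valuation}: $V_j(K\cup L)+V_j(K\cap L)=V_j(K)+V_j(L)$ whenever $K\cup L$ is convex. Together with invariance under rigid motions, that is, under translations and $\SO(n)$, these properties leave no other possibilities.

\begin{theorem}[Hadwiger \cite{Had}]
The intrinsic volumes form a basis of the space of continuous, rigid motion invariant valuations on $\cK^n$.
\end{theorem}

\noindent
For recent versions on polytopes, on the sphere and in hyperbolic space, see \cite{KnPol,KnSph,KnHyp,WW}.

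On a space of functions, unions and intersections give way to the pointwise minimum $u\wedge v$ and maximum $u\vee v$. So $\oZ$ is a \emph{valuation} if $\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$ whenever all four functions lie in the space. It is \emph{rigid motion invariant} if $\oZ(u\circ\phi)=\oZ(u)$ for all rigid motions $\phi$, and \emph{vertically invariant} if $\oZ(u+c)=\oZ(u)$ for all $c\in\R$. We work on the space $\Cco$ of proper, lower semicontinuous, convex functions $u\colon\R^n\to(-\infty,\infty]$ with $u(x)\to\infty$ as $|x|\to\infty$, and on its subspace $\Csc$ of \emph{super-coercive} functions, for which $u(x)/|x|\to\infty$. Continuity refers to epi-convergence, and $n\ge2$ throughout.

For $E\in\Gr(n,j)$ and $x\in E$, let $\proj_Eu(x):=\min_{z\in E^\perp}u(x+z)$. For $1\le j\le n$ and a continuous function $\zeta=\zeta(t,r)$ on $\R\times[0,\infty)$, set
\begin{equation}\label{U}
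\oU_{j,\zeta}(u):=\int_{\Gr(n,j)}\int_{\dom(\proj_Eu)}\zeta\big(\proj_Eu(x),|\nabla\proj_Eu(x)|\big)\d x\d E
\end{equation}
when the integral exists. Here $\dom v:=\{v<\infty\}$. Functions of $r$ alone are also admitted as integrands. Colesanti, Ludwig and Mussnig \cite{CLM1} proved the Hadwiger theorem on convex functions, which we quote in the equivalent form given in \cite{CLM2}.

\begin{theorem}[\cite{CLM1,CLM2}]\label{clm}
The continuous, rigid motion invariant and vertically invariant valuations on $\Csc$ are the functionals $\alpha_0+\oU_{1,\alpha_1}+\dots+\oU_{n,\alpha_n}$ with $\alpha_0\in\R$ and $\alpha_1,\dots,\alpha_n\in C_c([0,\infty))$.
\end{theorem}

\noindent
There are now further proofs \cite{CLM4,KnZ}, as well as unitarily invariant \cite{KnU} and vector-valued \cite{MM} counterparts. The most general scalar result with $\SO(n)$ symmetry that we know of is the classification of zonal valuations on $\cK^{n+1}$ by Knoerr \cite{KnZ}, with a second representation by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}. It implies Theorem~\ref{clm}.

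All these results assume vertical invariance. This excludes even $\int e^{-u}\d x$, and on $\Cco$ it leaves only constants \cite{CLMhom}. Valuations without this invariance were constructed in \cite{CLMhess}, but classifications have needed other hypotheses: $\operatorname{SL}(n)$ invariance \cite{CLM0}, monotonicity and a different topology \cite{CC}, the larger space of quasi-concave functions \cite{CL}, or, for measure-valued functionals, polynomial behavior under the addition of affine functions \cite{KnLoc}. The classification of all continuous, rigid motion invariant valuations on $\Cco$ is stated as an open problem in \cite{CLM0}.

In this paper, vertical invariance is removed from Theorem~\ref{clm}, so that exactly Hadwiger's hypotheses remain. It is not enough to let the integrands depend continuously on $t$. They can be distributions, and we describe them by their primitives.

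Let $\cC$ be the space of continuous functions $\zeta\colon\R\times[0,\infty)\to\R$ such that $\zeta(t,r)/r\to0$ as $r\to\infty$, locally uniformly in $t$. The \emph{primitive} of $\zeta$ is $(t,r)\mapsto\int_0^t\zeta(s,r)\d s$. A \emph{chain} $\sigma$ consists of \emph{levels} $t_0<\dots<t_N$ and \emph{slopes} $0<r_1\le\dots\le r_N$. For $F\in\cC$, let
$$
\ell(\sigma):=\sum_{i=1}^N\frac{t_i-t_{i-1}}{r_i},\qquad
F[\sigma]:=\sum_{i=1}^N\frac{F(t_i,r_i)-F(t_{i-1},r_i)}{r_i}.
$$
For $m\in\N$, let $\|F\|_m$ be the supremum of $|F[\sigma]|$ over all chains with levels in $[-m,m]$ and $\ell(\sigma)\le1$. Define
$$
\cD:=\Big\{F\in\cC\colon F(0,\cdot)=0,\ \lim_{h\to0}\|F(\cdot+h,\cdot)-F\|_m=0\text{ for every }m\in\N\Big\}.
$$
This class contains the primitives of all $\zeta\in\cC$. It also contains functions that, for some $r$, are nowhere differentiable in $t$ (see Section~\ref{examples}).

Let $\Cb$ consist of the functions in $\Cco$ that are bounded on their domain. It is the union of the compact sets
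$$X_m:=\{u\in\Cco\colon |x|\le m\text{ and }|u(x)|\le m\text{ for all }x\in\dom u\}.$$
We write $\cV$ for the space of rigid motion invariant valuations on $\Cb$ that are continuous on each $X_m$. Our first result gives a meaning to \eqref{U} for the integrand $\partial F/\partial t$.

\begin{theorem}\label{existence}
Let $j\in\{1,\dots,n\}$ and $F\in\cD$. The derivative
$$\oW_{j,F}(u):=\frac{\mathrm d}{\mathrm dc}\Big|_{c=0}\oU_{j,F}(u+c)$$
exists for every $u\in\Cb$, and $\oW_{j,F}\in\cV$. If $F$ is the primitive of $\zeta\in\cC$, then $\oW_{j,F}=\oU_{j,\zeta}$.
\end{theorem}

For $u\in\Cco$ and $t\ge\min u$, the \emph{truncation} $u^{[t]}\in\Cb$ equals $u$ on $\{u\le t\}$ and $\infty$ elsewhere. The main result is the following.

\begin{theorem}\label{main}
For $\oZ\colon\Csc\to\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\oZ$ is a continuous, rigid motion invariant valuation.
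\item[(ii)] There are $\zeta_0\in C(\R)$ and $F_1,\dots,F_n\in\cD$ such that, for every $u\in\Csc$,
\begin{equation}\label{rep}
\oZ(u)=\zeta_0(\min u)+\lim_{t\to\infty}\sum_{j=1}^n\oW_{j,F_j}\big(u^{[t]}\big).
\end{equation}
\end{enumerate}
The same holds on $\Cco$ if the limit in \eqref{rep} is required to be uniform on compact subsets of $\Cco$. In both cases, $\zeta_0,F_1,\dots,F_n$ are uniquely determined by $\oZ$.
\end{theorem}

\noindent
Thus, on $\Csc$, the mere convergence of the improper integral forces continuity. On $\Cb$, no limit is needed and the parameters are free, so $\cD$ is exactly the right class.

\begin{theorem}\label{local}
A bijection from $C(\R)\times\cD^n$ onto $\cV$ is obtained by assigning to $(\zeta_0,F_1,\dots,F_n)$ the valuation
\begin{equation}\label{repb}
\oZ(u)=\zeta_0(\min u)+\sum_{j=1}^n\oW_{j,F_j}(u).
\end{equation}
\end{theorem}

Next, we determine how fast the parameters have to decay. Let $N(F;s,t,\rho)$ be the supremum of $|F[\sigma]|$ over all chains with levels in $[s,t]$ and slopes at least $\rho>0$, and set
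$$a_k(\rho):=\sum_{j=1}^n2^{k(j-1)}N(F_j;2^k,2^{k+1},\rho),\qquad k\in\N.$$

\begin{theorem}\label{growth}
Let $\oZ$ be given by \eqref{repb}.
\begin{enumerate}
\item[(a)] For $\oZ$ to extend continuously to $\Csc$, it is sufficient that $\sum_ka_k(\rho)<\infty$ for some $\rho>0$, and necessary that $\sup_ka_k(\rho)<\infty$ for some $\rho>0$.
\item[(b)] For $\oZ$ to extend continuously to $\Cco$, it is sufficient that $\sum_ka_k(\rho)<\infty$ for all $\rho>0$, and necessary that $\lim_ka_k(\rho)=0$ for all $\rho>0$.
\end{enumerate}
\end{theorem}

\noindent
We do not obtain a closed-form condition that is equivalent to convergence in \eqref{rep}, and we do not claim that the summands always converge separately. However, we show in Section~\ref{examples} that both conditions in (a) are sharp, and that convergence is decided neither by the numbers $a_k(\rho)$ nor by convergence on radial functions.

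For homogeneous valuations on log-concave functions, the answer is entirely explicit. Give $\LC:=\{e^{-u}\colon u\in\Cco\}$ the topology of $\Cco$, and write $f_E(x):=\max_{z\in E^\perp}f(x+z)$ for $x\in E$.

\begin{corollary}\label{logconcave}
Let $q>0$. The continuous, rigid motion invariant valuations $\mathrm Y$ on $\LC$ with $\mathrm Y(\lambda f)=\lambda^q\,\mathrm Y(f)$ for $\lambda>0$ are precisely the functionals
$$
\mathrm Y(f)=\alpha_0\max f^q+\sum_{j=1}^n\int_{\Gr(n,j)}\int_{\{f_E>0\}}f_E^q\,\alpha_j\Big(\frac{|\nabla f_E|}{f_E}\Big)\d x\d E,
$$
where $\alpha_0\in\R$ and $\alpha_j\in C([0,\infty))$ with $\alpha_j(r)/r\to0$ as $r\to\infty$. The integrals converge absolutely.
\end{corollary}

Theorem~\ref{main} also has a dual form. By \cite{CLMhess}, convex conjugation identifies the valuations in (i) with the continuous valuations on finite convex functions $v\colon\R^n\to\R$ that are invariant under rotations and under the addition of linear functions. These are therefore given by \eqref{rep} with $u=v^*$.

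The proofs have three main steps. A rearrangement of $|\nabla u|$ on level sets reduces \eqref{U} to chains (Lemma~\ref{chains}). A valuation that depends smoothly on vertical translations is then rebuilt from a one-parameter family of vertically invariant ones (Lemma~\ref{freeze}), to which the zonal classification applies. Finally, a gliding hump argument gives continuity on $\Csc$. We take the projection integrals from \cite{CLM2} and the passage from functions to bodies from Knoerr and Ulivelli \cite{KU}. Regularizing by convolution and reading off integrands from radial test objects are established techniques; see \cite{CLM1,KnZ,BHO}.

\section{Preliminaries}

We write $B^j$ for the unit ball of $\R^j$, $\kappa_j$ for its volume, $\omega_j:=j\kappa_j$, and $\hm^j$ for Hausdorff measure. The function $\ind_K$ is $0$ on $K$ and $\infty$ elsewhere.

\subsection{Convex Sets}
We refer to \cite{Sch} for background. For a convex body $K\subset\R^j$ with interior points, let $\per K:=\hm^{j-1}(\partial K)$. This is monotone under inclusion. For a convex body $K\subset E\times\R$, let $S(K,\cdot)$ be its surface area measure relative to $E\times\R$.

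The following is \cite[Theorem A]{BHO}, rewritten by the Kubota-type formula of \cite[Theorem 3.2]{HMU}, which is also stated in the introduction of \cite{BHO}. The degrees are collected using McMullen's decomposition and Hadwiger's characterization of volume.

\begin{theorem}[\cite{KnZ,BHO}]\label{zonal}
Let $\varphi\colon\cK^{n+1}\to\R$ be a continuous, translation invariant valuation that is invariant under $\SO(n)$ acting on the first $n$ coordinates. Then there are $c_0,c_{n+1}\in\R$ and $g_1,\dots,g_n\in C([-1,1])$ such that, for all $K\in\cK^{n+1}$,
$$\varphi(K)=c_0+c_{n+1}V_{n+1}(K)+\sum_{j=1}^n\int_{\Gr(n,j)}\int g_j(\nu_{n+1})\d S(\proj_{E\times\R}K,\nu)\d E.$$
\end{theorem}

\subsection{Convex Functions}\label{functions}
Epi-convergence is metrizable \cite[Chapter 7]{RW}. In $\Cco$, we have $u_k\to u$ if and only if $\{u_k\le t\}\to\{u\le t\}$ in the Hausdorff metric for $t>\min u$, and $\{u_k\le t\}$ is eventually empty for $t<\min u$. One direction is \cite[Lemma 5]{CLM0}, and the other follows directly from the definition.

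The sublevel sets of $\proj_Eu$ are $\proj_E\{u\le t\}$, and those of the infimal convolution $u\infconv\ind_K$ are $\{u\le t\}+K$. Hence $\min u$, $\proj_E(u\circ\vartheta)$ and $u\infconv\ind_K$ depend continuously on $(u,\vartheta,K)\in\Cco\times\SO(n)\times\cK^n$. If $u_k\to u$ and $t_k\to t>\min u$, then $u_k^{[t_k]}\to u^{[t]}$ within some $X_m$. If instead $t_k\to\infty$, then $u_k^{[t_k]}\to u$.

If $u_k\to u$ in $\Cco$, there are $a>0$ and $b\in\R$ with
\begin{equation}\label{cone}
u_k(x)\ge a|x|-b\qquad\text{for all $k$ and $x$}
\end{equation}
by \cite[Lemma 8]{CLM0}. In $\Csc$, every $a>0$ is possible, since the conjugates $u_k^*$ are finite and converge locally uniformly.

Suppose that $u,v\in\Cco$ and that $u\wedge v$ is convex. Two non-empty compact convex sets with convex union intersect. Applying this to sublevel sets and their sections gives
\begin{equation}\label{lattice}
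\min(u\vee v)=\min u\vee\min v,\qquad\proj_E(u\vee v)=\proj_Eu\vee\proj_Ev.
\end{equation}
The corresponding identities for $\wedge$ are trivial. In particular, $u\mapsto\zeta_0(\min u)$ belongs to $\cV$ for $\zeta_0\in C(\R)$.

Following \cite{KU}, for $K\in\cK^{n+1}$ let $\fl K(x):=\inf\{t\colon(x,t)\in K\}$. The map $K\mapsto\fl K\in\Cb$ is continuous. If $K\cup L$ is convex, then $\fl{K\cup L}=\fl K\wedge\fl L$ and $\fl{K\cap L}=\fl K\vee\fl L$. If $u\in\Cb$ and $u\le b$ on $\dom u$, then $u=\fl{K(u,b)}$, where
$$K(u,b):=\{(x,t)\colon u(x)\le t\le b\}.$$
So $X_m$ is the image of the set of convex bodies in $mB^n\times[-m,m]$ and is indeed compact.

\subsection{Valuations on Convex Functions}
For $\oZ\in\cV$, set $|\oZ|_m:=\max_{X_m}|\oZ|$. For $u\in\Cco$ and $\min u\le s\le t$, set
$$\oZ(u;s,t):=\oZ(u^{[t]})-\oZ(u^{[s]}).$$
Let $Q:=[-1,1]^n$.

\begin{lemma}\label{basic}
Let $\oZ\in\cV$.
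\begin{enumerate}
\item[(a)] $\oZ(u;s,t)$ depends only on the sets $\{u\le\tau\}$ with $s\le\tau\le t$.
\item[(b)] $\lambda\mapsto\oZ(u\infconv\ind_{\lambda Q};s,t)$ is a polynomial of degree at most $n$ on $[0,\infty)$.
\item[(c)] For $c,t\in\R$, the functional equal to $\oZ(u^{[t]}+c)$ if $\min u\le t$, and to $0$ otherwise, is a valuation on $\Cco$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $w:=u^{[t]}\vee s$ and $u^{[s]}$ have minimum $u^{[t]}$ and maximum $s+\ind_{\{u\le s\}}$. Thus $\oZ(u;s,t)=\oZ(w)-\oZ(s+\ind_{\{u\le s\}})$.

(b) For $v\in\Cb$ and $e\in\R^n$, let $p(\lambda):=\oZ(v\infconv\ind_{[0,\lambda e]})$. The functions $v\infconv\ind_{[0,\lambda e]}$ and $v\infconv\ind_{[\lambda e,(\lambda+\mu)e]}$ have minimum $v\infconv\ind_{[0,(\lambda+\mu)e]}$, and their maximum is a translate of $v$. Hence $p(\lambda)+p(\mu)=p(\lambda+\mu)+p(0)$, and $p$ is affine by continuity. Now use that $Q$ is a sum of $n$ segments and that $(u\infconv\ind_{\lambda Q})^{[t]}=u^{[t]}\infconv\ind_{\lambda Q}$.

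(c) If $\min u,\min v\le t$, then all four truncations are defined by \eqref{lattice}, and truncation commutes with $\vee$ and $\wedge$. If $\min u>t$, the functional vanishes at $u$ and $u\vee v$ and takes the same value at $v$ and $u\wedge v$.
\end{proof}

\begin{lemma}\label{extension}
Let $\oZ\in\cV$, and let $X$ be $\Csc$ or $\Cco$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\oZ$ has a continuous extension to $X$.
\item[(ii)] $\oZ(u_k;s_k,t_k)\to0$ whenever $u_k$ converges in $X$ and $t_k\ge s_k\to\infty$.
\item[(iii)] $\oZ(u^{[t]})$ converges as $t\to\infty$, uniformly on compact subsets of $X$.
\end{enumerate}
The extension is then $\lim_{t\to\infty}\oZ(u^{[t]})$, and it is a rigid motion invariant valuation.
\end{lemma}

\begin{proof}
In (ii), the sequences $u_k^{[s_k]}$ and $u_k^{[t_k]}$ have the same limit, so (i) implies (ii). By sequential compactness, (ii) gives the uniform Cauchy condition for (iii). On a compact set, $u\mapsto\oZ(u^{[t]})$ is continuous for large $t$, so (iii) implies (i). The valuation property follows from Lemma~\ref{basic}(c).
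\end{proof}

\subsection{The Class $\cD$}
A chain $\sigma$ determines a convex, piecewise affine function $w_\sigma$ on $[0,\ell(\sigma)]$ that rises from $t_{i-1}$ to $t_i$ with slope $r_i$. If $F$ is the primitive of $\zeta\in\cC$, then
\begin{equation}\label{line}
F[\sigma]=\int_0^{\ell(\sigma)}\zeta\big(w_\sigma(z),w_\sigma'(z)\big)\d z.
\end{equation}
With $p_m(\zeta):=\sup\{|\zeta(t,r)|/(1+r)\colon|t|\le m,\ r\ge0\}$, this yields
\begin{equation}\label{compare}
\max_{|t|\le m}|\zeta(t,0)|\le\|F\|_m\le(1+2m)\,p_m(\zeta).
\end{equation}
For the first inequality, take chains with $N=1$, $\ell(\sigma)=1$ and $r_1\to0$.

After inserting levels, any chain splits into at most $1+\ell(\sigma)$ chains with $\ell\le1$. So for $F\in\cC$ and chains with levels in $[-m,m]$,
\begin{equation}\label{long}
|F[\sigma]|\le(1+\ell(\sigma))\,\|F\|_m.
\end{equation}
In particular, $N(F;s,t,\rho)\le(1+2m/\rho)\|F\|_m$ for $[s,t]\subset[-m,m]$. If $F(0,\cdot)=0$, then \eqref{long} with $N=1$ also gives
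\begin{equation}\label{pm}
p_m(F)\le m\,\|F\|_m.
\end{equation}

\begin{lemma}\label{complete}
The space $\cD$ is complete with respect to the seminorms $\|\cdot\|_m$ and contains the primitives of all functions in $\cC$. For $F\in\cD$, the primitives $F^\varepsilon$ of
$$\zeta^\varepsilon(t,r):=\frac{F(t+\varepsilon,r)-F(t,r)}\varepsilon$$
converge to $F$ in $\cD$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
For $\zeta\in\cC$, we have $p_m(\zeta(\cdot+h,\cdot)-\zeta)\to0$ as $h\to0$. So its primitive is in $\cD$ by \eqref{compare}. Since $F^\varepsilon(t,r)=\frac1\varepsilon\int_0^\varepsilon(F(t+h,r)-F(h,r))\d h$, and since terms independent of $t$ do not affect the seminorms,
$$\|F^\varepsilon-F\|_m\le\sup\nolimits_{|h|\le|\varepsilon|}\|F(\cdot+h,\cdot)-F\|_m\to0.$$
In particular, $\|F\|_m<\infty$. A Cauchy sequence $G_k$ in $\cD$ converges in every $p_m$ to some $G\in\cC$ by \eqref{pm}. Passing to the limit for each chain shows that $\|G_k-G\|_m\to0$. For $|h|\le1$,
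$$\|G(\cdot+h,\cdot)-G\|_m\le2\|G-G_k\|_{m+1}+\|G_k(\cdot+h,\cdot)-G_k\|_m,$$
and hence $G\in\cD$.
\end{proof}

\section{Valuations with Singular Integrands}

Here we prove Theorem~\ref{existence}. We first treat continuous integrands. We then bound the resulting valuations in terms of $\|F\|_m$ alone, which allows us to pass to the limit.

\subsection{The Continuous Case}

\begin{lemma}\label{continuous}
Let $1\le j\le n$ and $\zeta\in\cC$. The functional $v\mapsto\int_{\dom v}\zeta(v,|\nabla v|)\d x$ is a valuation on $\operatorname{Conv}_{\rm b}(\R^j)$ that is continuous on the sets $X_m$ of that space. Moreover, $\oU_{j,\zeta}\in\cV$.
\end{lemma}

\begin{proof}
Let $v\in X_m$. For $t>\min v$, the set $\{v=t\}$ lies in the boundary of $\{v\le t\}$. So the coarea formula gives $\int_{\dom v}|\nabla v|\d x\le2\omega_jm^j$. The integral is thus bounded on $X_m$ by a multiple of $p_m(\zeta)$. By approximation, we may assume that $\zeta$ is bounded on $[-m,m]\times[0,\infty)$.

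If $v_k\to v$ in $X_m$, then $\dom v_k=\{v_k\le m+1\}\to\dom v$. In addition, $v_k\to v$ and $\nabla v_k\to\nabla v$ almost everywhere on $\dom v$, by \cite[Theorem 7.17]{RW} and \cite[Theorem 24.5]{Roc}. Continuity follows by dominated convergence. The valuation identity holds almost everywhere for the integrands, because the gradients of two convex functions agree almost everywhere on the set where the functions are finite and equal. The statement on $\oU_{j,\zeta}$ follows from \eqref{lattice} and the joint continuity of $(\vartheta,u)\mapsto\proj_E(u\circ\vartheta)$.
\end{proof}

\subsection{Decomposition into Chains}
We admit an empty chain, for which $\ell(\sigma)=F[\sigma]=0$.

\begin{lemma}\label{chains}
Let $P\subset\R^j$ be a $j$-dimensional polytope. Let $v$ be a maximum of finitely many affine functions on $P$ and $\infty$ elsewhere, and let $\min v\le s<t$. There are chains $\sigma_\lambda$, for $0<\lambda<\per P$, with levels in $[s,t]$ and slopes at least $(s-\min v)/\diam P$, such that
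$$\int_{\{s<v\le t\}}\zeta(v,|\nabla v|)\d x=\int_0^{\per P}F[\sigma_\lambda]\d\lambda$$
for every $\zeta\in\cC$ with primitive $F$.
\end{lemma}

\begin{proof}
Let $g(x):=\max\{|y|\colon y\in\partial v(x)\}$ for $x\in\inte P$, where $\partial v$ is the subdifferential, and let $g:=\infty$ on $\partial P$. Then $g$ is a Borel function with finitely many values, and $g=|\nabla v|$ almost everywhere. For $\tau>s$, consider the $j$-dimensional polytope $K_\tau:=\{v\le\tau\}$, and for $r\in[0,\infty]$ set
$$M(\tau,r):=\hm^{j-1}(\{x\in\partial K_\tau\colon g(x)\ge r\})\le\per P.$$

We claim that $M(\tau,r)$ is non-decreasing in $\tau$. Let $\tau<\tau'$, and let $x$ lie in the relative interior of a facet of $K_\tau$ with outer unit normal $\nu$. Let $x'\in\partial K_{\tau'}$ be the last point of $K_{\tau'}$ on the ray from $x$ in direction $\nu$. We show that $g(x')\ge g(x)$. If $x\in\partial P$, then $\nu$ is an outer normal of $P$ at $x$, and $x'=x$. If $x'\in\partial P$, then $g(x')=\infty$. Otherwise, $v(x)=\tau$ and $v(x')=\tau'$, so $x'\ne x$. Every $y\in\partial v(x)$ is an outer normal of $K_\tau$ at $x$, that is, $y=|y|\nu$. For $y'\in\partial v(x')$, monotonicity of the subdifferential gives
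$$|y'|\ge\langle y',\nu\rangle\ge\langle y,\nu\rangle=|y|.$$
So $g(x')\ge g(x)$ in all cases. The nearest point map of $K_\tau$ sends $x'$ to $x$. Hence its image of $\partial K_{\tau'}\cap\{g\ge r\}$ contains $\hm^{j-1}$-almost all of $\partial K_\tau\cap\{g\ge r\}$. Since this map is $1$-Lipschitz, the claim follows.

Let $r_1<\dots<r_N$ be the values of $g$ on $\inte P\cap\{v>s\}$, and let $r_{N+1}:=\infty$. By the subgradient inequality, $r_i\diam P>s-\min v$. The coarea formula gives
\begin{equation}\label{coarea}
\int_{\{s<v\le t\}}\zeta(v,|\nabla v|)\d x=\sum_{i=1}^N\int_s^t\frac{\zeta(\tau,r_i)}{r_i}\big(M(\tau,r_i)-M(\tau,r_{i+1})\big)\d\tau.
\end{equation}
For $0\le i\le N$, define
$$t_i(\lambda):=\inf\big(\{\tau\in(s,t)\colon M(\tau,r_{i+1})>\lambda\}\cup\{t\}\big).$$
Then $s\le t_0(\lambda)\le\dots\le t_N(\lambda)\le t$. By the claim, the set of $\tau\in(s,t)$ with $M(\tau,r_{i+1})\le\lambda<M(\tau,r_i)$ is, up to endpoints, the interval from $t_{i-1}(\lambda)$ to $t_i(\lambda)$. By Fubini's theorem, \eqref{coarea} therefore equals
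$$\int_0^{\per P}\sum_{i=1}^N\frac{F(t_i(\lambda),r_i)-F(t_{i-1}(\lambda),r_i)}{r_i}\d\lambda.$$
Deleting the indices with $t_{i-1}(\lambda)=t_i(\lambda)$ leaves the required chain.
\end{proof}

\subsection{Two Estimates}

\begin{proposition}\label{estimate}
Let $1\le j\le n$, and let $F$ be the primitive of $\zeta\in\cC$. Then
\begin{equation}\label{est1}
|\oU_{j,\zeta}|_m\le(\kappa_jm^j+\omega_jm^{j-1})\,\|F\|_m.
\end{equation}
If $u\in\Cco$, $s<t$ and $d,\rho>0$ satisfy $\diam\{u\le t\}\le d$ and $s-\min u>\rho d$, then
\begin{equation}\label{est2}
|\oU_{j,\zeta}(u;s,t)|\le\omega_jd^{j-1}N(F;s,t,\rho).
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses are preserved by projection. So it suffices to bound the inner integral in \eqref{U} for a function $v$ on $\R^j$ with $j$-dimensional domain. For \eqref{est1}, let $v\in X_m$ and $t:=m$. In both cases, we may assume that $v=v^{[t]}$. Approximate $K(v,t)$ from inside by polytopes $P_k$. Then $\fl{P_k}\to v$, and in the second case also $\fl{P_k}^{[s]}\to v^{[s]}$. The hypotheses hold for $\fl{P_k}$ when $k$ is large. By Lemma~\ref{continuous}, we may thus assume that $v$ is as in Lemma~\ref{chains}.

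Now \eqref{est2} is immediate, as $\per P\le\omega_jd^{j-1}$. For \eqref{est1}, apply Lemma~\ref{chains} with $s=\min v$, unless $v$ is constant on $P$. The integrand $1$ shows that $\int\ell(\sigma_\lambda)\d\lambda$ is the volume of $\{s<v\le t\}$. So by \eqref{long},
$$\Big|\int_{\{s<v\le t\}}\zeta(v,|\nabla v|)\d x\Big|\le\big(\per P+\hm^j(\{s<v\le t\})\big)\|F\|_m.$$
The set $\{v=s\}$ contributes $\zeta(s,0)\,\hm^j(\{v=s\})$, and $|\zeta(s,0)|\le\|F\|_m$ by \eqref{compare}.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}
With the notation of Lemma~\ref{complete},
$$\frac{\oU_{j,F}(u+\varepsilon)-\oU_{j,F}(u)}\varepsilon=\oU_{j,\zeta^\varepsilon}(u).$$
By that lemma and \eqref{est1}, the right side converges uniformly on each $X_m$ as $\varepsilon\to0$. The limit belongs to $\cV$ by Lemma~\ref{continuous}. If $F$ is the primitive of $\zeta$, then \eqref{est1} for $\zeta^\varepsilon-\zeta$ identifies the limit as $\oU_{j,\zeta}$.\qed

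\medskip
Passing to the limit also shows that \eqref{est1} and \eqref{est2} hold for $\oW_{j,F}$ for every $F\in\cD$.

\section{The Classification Result}

We first recover the parameters in \eqref{repb} from radial functions. We then prove Theorem~\ref{local} for vertically invariant, for smooth and for general valuations, in this order. The last part contains the passage to $\Csc$ and $\Cco$.

\subsection{Radial Functions}
For a chain $\sigma$ and $\lambda>0$, define $u_{\sigma,\lambda}\in\Cb$ by
$$u_{\sigma,\lambda}(x):=w_\sigma\big(\max\{|x|-\lambda,0\}\big)\qquad\text{for }|x|\le\lambda+\ell(\sigma),$$
and by $\infty$ otherwise.

\begin{lemma}\label{radial}
There is a constant $\gamma$, depending only on $n$, with the following property. If $\oZ$ is given by \eqref{repb} and $\sigma$ is a chain with $\ell(\sigma)\le L$, then, for $1\le j\le n$,
\begin{equation}\label{inverse}
L^{j-1}|F_j[\sigma]|\le\gamma\sup\{|\oZ(u_{\sigma,\lambda};t_0,t)|\colon L\le\lambda\le2L,\ t_0\le t\le t_N\}.
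\end{equation}
Consequently, for $m\ge3$,
\begin{equation}\label{inverse2}
\max_{[-m,m]}|\zeta_0|\le|\oZ|_m,\qquad\|F_j\|_m\le2\gamma\,|\oZ|_m,
\end{equation}
and $\oZ$ determines $\zeta_0,F_1,\dots,F_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{complete} and \eqref{est1}, we may assume in \eqref{inverse} that each $F_j$ is the primitive of some $\zeta_j\in\cC$. For $0\le y\le\ell(\sigma)$, let $A_j(y):=\int_0^y\zeta_j(w_\sigma,w_\sigma')\d z$. The projections of $u_{\sigma,\lambda}$ are its restrictions, so polar coordinates give
$$\oZ(u_{\sigma,\lambda};t_0,w_\sigma(y))=\sum_{j=1}^n\omega_j\int_0^y(\lambda+z)^{j-1}\d A_j(z).$$
This is a polynomial in $\lambda$ of degree less than $n$. On $[L,2L]$ it is bounded by the supremum $M$ in \eqref{inverse}. Hence the coefficient of $\lambda^{i-1}$, which is
$$\omega_iA_i(y)+\sum_{j>i}\omega_j\binom{j-1}{i-1}\int_0^yz^{j-i}\d A_j(z),$$
has absolute value at most $\gamma'ML^{1-i}$, where $\gamma'$ depends only on $n$. Integration by parts bounds the last integral by $2L^{j-i}\max|A_j|$. Descending induction on $i$ gives $\max|A_i|\le\gamma ML^{1-i}$. By \eqref{line}, this proves \eqref{inverse}.

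For \eqref{inverse2}, take $L=1$ and use that $\zeta_0(t)=\oZ(t+\ind_{\{0\}})$. Uniqueness follows from \eqref{inverse2} and \eqref{pm}.
\end{proof}

\subsection{The Vertically Invariant Case}

\begin{lemma}\label{invariant}
If $\oZ\in\cV$ is vertically invariant, then $\oZ=\alpha_0+\sum_{j=1}^n\oU_{j,\alpha_j}$, where $\alpha_0\in\R$ and $\alpha_j\in C([0,\infty))$ with $\alpha_j(r)/r\to0$ as $r\to\infty$. Moreover,
\begin{equation}\label{alpha}
\sup_{r\ge0}\frac{|\alpha_j(r)|}{1+r}\le2\gamma\,|\oZ|_3.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{zonal} to $\varphi(K):=\oZ(\fl K)$. Surface area measures annihilate linear functions, so we may assume that $g_j(1)=0$. For $\lambda>0$ and $h\ge0$, let $C$ be the cone with base $\lambda B^n\times\{0\}$ and apex $(0,\lambda h)$. With $s:=(1+h^2)^{-1/2}$,
$$\varphi(C)=c_0+c_{n+1}\frac{\kappa_nh}{n+1}\lambda^{n+1}+\sum_{j=1}^n\kappa_j\lambda^j\Big(g_j(-1)+\frac{g_j(s)}s\Big).$$
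Since $\fl C=\ind_{\lambda B^n}$, this does not depend on $h$. Hence $c_{n+1}=0$ and $g_j=0$ on $[0,1]$.

Now let $K=K(u,b)$, so that $\proj_{E\times\R}K=K(\proj_Eu,b)$. Only normals with $\nu_{n+1}<0$ contribute to $\varphi(K)$. Up to a null set, they belong to the graph of $\proj_Eu$ over the interior of its domain. This gives the representation with $\alpha_0=c_0$ and
$$\alpha_j(r):=\sqrt{1+r^2}\;g_j\big(-1/\sqrt{1+r^2}\big).$$
Since $g_j(0)=0$, we have $\alpha_j(r)/r\to0$. Finally, \eqref{alpha} follows from \eqref{pm} and \eqref{inverse2} for $F_j(t,r)=t\,\alpha_j(r)$.
\end{proof}

\subsection{Freezing the Level}
Call $\oZ\in\cV$ \emph{smooth} if there are $\oZ',\oZ'',\ldots\in\cV$ such that, for every $u$, the successive derivatives of $c\mapsto\oZ(u+c)$ are $\oZ'(u+c),\oZ''(u+c),\dots$. For smooth $\oZ$ and $c\in\R$, define
\begin{equation}\label{frozen}
\oZ_c(u):=\oZ(u+c-b)+\int_{\min u}^b\oZ'\big(u^{[t]}+c-t\big)\d t,
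\end{equation}
where $b$ is any number with $u\le b$ on $\dom u$. The choice of $b$ is immaterial: since $u^{[b]}=u$, the right side has derivative zero with respect to $b$. We write $\oZ'_c$ for $(\oZ')_c$.

For $\oZ=\oU_{j,\zeta}$, this operation replaces $\zeta(t,r)$ by $\zeta(c,r)$. Its merit is that it is defined, and can be inverted, before any integrand is known.

\begin{lemma}\label{freeze}
Let $\oZ\in\cV$ be smooth. Then $\oZ_c$ belongs to $\cV$, is vertically invariant, and depends continuously on $c$ with respect to each $|\cdot|_m$. Moreover,
\begin{equation}\label{derivative}
\oZ_{c_2}(u)-\oZ_{c_1}(u)=\int_{c_1}^{c_2}\oZ'_c(u)\d c,
\end{equation}
and, if $u\le b$ on $\dom u$,
\begin{equation}\label{thaw}
\oZ(u)=\oZ_b(u)-\int_{\min u}^b\oZ'_\tau\big(u^{[\tau]}\big)\d\tau.
\end{equation}
\end{lemma}

\begin{proof}
On $X_m$, take $b=m$ and integrate over $[-m,m]$, with integrand $0$ for $t<\min u$. By Lemma~\ref{basic}(c), $\oZ_c$ is a valuation, and it is clearly rigid motion invariant. If $(c_k,u_k)\to(c,u)$ in $\R\times X_m$, then the integrands are uniformly bounded and converge for every $t\ne\min u$. So $(c,u)\mapsto\oZ_c(u)$ is continuous on $\R\times X_m$. Since $X_m$ is compact, both continuity statements follow.

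We have $(u+h)^{[t+h]}=u^{[t]}+h$. Hence \eqref{frozen} is unchanged when $(u,b)$ is replaced by $(u+h,b+h)$, which is vertical invariance. Equation \eqref{derivative} follows from Fubini's theorem.

Finally, using $\tau$ as the upper bound for $u^{[\tau]}$, we obtain
$$\oZ'_\tau(u^{[\tau]})=\oZ'(u^{[\tau]})+\int_{\min u}^\tau\oZ''(u^{[t]}+\tau-t)\d t.$$
Integrating and changing the order of integration gives
\begin{align*}
\int_{\min u}^b\oZ'_\tau(u^{[\tau]})\d\tau
&=\int_{\min u}^b\oZ'(u^{[\tau]})\d\tau+\int_{\min u}^b\big(\oZ'(u^{[t]}+b-t)-\oZ'(u^{[t]})\big)\d t\\
&=\int_{\min u}^b\oZ'(u^{[t]}+b-t)\d t=\oZ_b(u)-\oZ(u).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{smooth}
If $\oZ\in\cV$ is smooth, then there are $\zeta_0\in C(\R)$ and $\zeta_1,\dots,\zeta_n\in\cC$ such that $\oZ(u)=\zeta_0(\min u)+\sum_{j=1}^n\oU_{j,\zeta_j}(u)$ for all $u\in\Cb$.
\end{proposition}

\begin{proof}
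By Lemmas~\ref{invariant} and \ref{freeze}, we can write, for each fixed $c$,
$$\oZ_c=\zeta_0(c)+\sum_{j=1}^n\oU_{j,\zeta_j(c,\cdot)},\qquad\oZ'_c=\xi_0(c)+\sum_{j=1}^n\oU_{j,\xi_j(c,\cdot)},$$
with integrands depending on $r$ only. The functions $\zeta_0(c)=\oZ_c(\ind_{\{0\}})$ and $\xi_0(c)=\oZ'_c(\ind_{\{0\}})$ are continuous. Let $j\ge1$. Applying \eqref{alpha} to differences shows that $r\mapsto\zeta_j(c,r)/(1+r)$ depends continuously on $c$ in the supremum norm. As these functions vanish at infinity, $\zeta_j\in\cC$. In the same way, $\xi_j\in\cC$. By \eqref{derivative}, Fubini's theorem and the uniqueness in Lemma~\ref{radial}, we have $\partial\zeta_j/\partial c=\xi_j$ for $0\le j\le n$.

We insert this into \eqref{thaw}. The term of index $0$ is $\zeta_0(b)-\int_{\min u}^b\xi_0(\tau)\d\tau=\zeta_0(\min u)$. For $E\in\Gr(n,j)$ and $v:=\proj_Eu$, we have $\proj_E(u^{[\tau]})=v^{[\tau]}$, and the inner integral in the term of index $j$ is
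$$\int_{\dom v}\zeta_j(b,|\nabla v|)\d x-\int_{\min v}^b\int_{\{v\le\tau\}}\xi_j(\tau,|\nabla v|)\d x\d\tau=\int_{\dom v}\zeta_j(v,|\nabla v|)\d x.$$
Fubini's theorem applies throughout, because $\int_{\dom v}(1+|\nabla v|)\d x$ is bounded uniformly in $E$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
The map is well defined by Theorem~\ref{existence} and injective by Lemma~\ref{radial}. Let $\oZ\in\cV$. Choose smooth probability densities $\psi_k$ supported in $[-1/k,1/k]$, and set
$$\oZ^k(u):=\int_\R\oZ(u+h)\,\psi_k(h)\d h.$$
Then $\oZ^k\in\cV$ is smooth, since derivatives can be moved to $\psi_k$. By uniform continuity, $|\oZ^k-\oZ|_m\to0$ for every $m$. By Proposition~\ref{smooth}, each $\oZ^k$ has the form \eqref{repb}. By \eqref{inverse2}, the parameters form a Cauchy sequence in $C(\R)\times\cD^n$, which converges by Lemma~\ref{complete}. By \eqref{est1} for the valuations $\oW_{j,F}$, the limit represents $\oZ$.\qed

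\subsection{Proof of Theorem \ref{main}}
One further result is needed.

\begin{proposition}\label{hump}
Let $\oZ\in\cV$. If $\lim_{t\to\infty}\oZ(u^{[t]})$ exists and is finite for every $u\in\Csc$, then $\oZ$ extends continuously to $\Csc$.
\end{proposition}

\begin{proof}
Otherwise, Lemma~\ref{extension} provides $\varepsilon>0$, a convergent sequence $u_k$ in $\Csc$ and $t_k>s_k\to\infty$ with $|\oZ(u_k;s_k,t_k)|>\varepsilon$ for all $k$. Fix $m$ such that $\{u_k\le m\}$ meets $mQ$ for every $k$. We may assume that $s_k>m$.

We construct convex Lipschitz functions $v_i\colon\R^n\to\R$, numbers $b_i$ and indices $k_1<k_2<\cdots$ such that
\begin{enumerate}
\item[(a)] $v_i(x)\ge i|x|-b_i$ for all $x$;
\item[(b)] $v_i\le m$ at the origin and on $\{v_l\le t_{k_l}\}$ for $l<i$;
\item[(c)] $\{v_i\le\tau\}\subset\{v_l\le\tau\}$ for $l<i$ and $\tau\ge s_{k_i}$;
\item[(d)] $|\oZ(v_i;s_{k_i},t_{k_i})|>2^{-n-1}\varepsilon$.
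\end{enumerate}
Suppose that this has been done for all $l<i$. Choose $\lambda>m$ such that $(\lambda-m)Q$ contains the bounded sets in (b). The functions
$$w_{k,q}:=u_k\infconv\ind_{q\lambda Q},\qquad k\in\N,\quad q\in\{1,\dots,n+1\},$$
are at most $m$ on $(\lambda-m)Q$. Choose $a\ge i$ strictly larger than the Lipschitz constants of $v_1,\dots,v_{i-1}$. By \eqref{cone}, there is $b_i$ with $w_{k,q}(x)\ge a|x|-b_i$ for all $k$, $q$ and $x$. By the choice of $a$, we can fix $k=k_i$, larger than the previous indices, such that
$$\{x\colon a|x|-b_i\le\tau\}\subset\{v_l\le\tau\}\qquad\text{for $l<i$ and $\tau\ge s_k$}.$$
Every polynomial $p$ of degree at most $n$ satisfies $p(0)=\sum_{q=1}^{n+1}(-1)^{q+1}\binom{n+1}qp(q\lambda)$. So by Lemma~\ref{basic}(b), there is $q$ with $|\oZ(w_{k,q};s_k,t_k)|>2^{-n-1}\varepsilon$.

For $R\ge a$, the function $w_{k,q}\infconv R|\cdot|$ is convex and $R$-Lipschitz, and it lies between $a|\cdot|-b_i$ and $w_{k,q}$. Hence it satisfies (a), (b) and (c). As $R\to\infty$, it increases and epi-converges to $w_{k,q}$. Since $s_k>\min w_{k,q}$, it also satisfies (d) for large $R$. We take it as $v_i$.

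Now let $v:=\sup_iv_i$. By (a) and (b), $v\in\Csc$. For $s_{k_i}\le\tau\le t_{k_i}$, the set $\{v_i\le\tau\}$ is contained in $\{v_l\le\tau\}$, by (c) if $l<i$ and by (b) if $l>i$. Thus $\{v\le\tau\}=\{v_i\le\tau\}$. By Lemma~\ref{basic}(a) and (d), we get $|\oZ(v;s_{k_i},t_{k_i})|>2^{-n-1}\varepsilon$ for all $i$. So $\oZ(v^{[t]})$ has no finite limit, contrary to the hypothesis.
\end{proof}

We can now prove Theorem~\ref{main}. If $\oZ$ is a continuous, rigid motion invariant valuation on $\Csc$ or $\Cco$, then its restriction to $\Cb$ belongs to $\cV$. Theorem~\ref{local} and Lemma~\ref{extension} give \eqref{rep}, uniformly on compact sets and with unique parameters. Conversely, if \eqref{rep} holds, then the restriction of $\oZ$ belongs to $\cV$ by Theorem~\ref{existence}. Lemma~\ref{extension} then gives (i), directly on $\Cco$ and by way of Proposition~\ref{hump} on $\Csc$.\qed

\section{The Behavior at Infinity}

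\subsection{Proof of Theorem \ref{growth}}
For sufficiency, we check Lemma~\ref{extension}(ii). Let $u_i$ be a convergent sequence in the space under consideration. In both cases, \eqref{cone} provides $\rho>0$ and $b$ such that $\sum_ka_k(\rho)<\infty$, $u_i\ge6\rho|\cdot|-b$ and $\min u_i\le b$ for all $i$. If $k$ is large and $2^k\le s<t\le2^{k+1}$, then
$$\diam\{u_i\le t\}\le d:=\frac{5\cdot2^k}{6\rho},\qquad s-\min u_i>\rho d$$
for all $i$. By \eqref{est2}, $|\oZ(u_i;s,t)|$ is at most $a_k(\rho)$ times a constant depending only on $n$ and $\rho$. Summing over dyadic intervals gives the required condition.

For necessity, let $\sigma$ be a chain with levels in $[2^k,2^{k+1}]$ and slopes at least $\rho$. Then $\ell(\sigma)\le L:=2^{k+1}/\rho$. For $L\le\lambda\le2L$, we have $a:=t_0/\lambda\in[\rho/4,\rho]$. Replace $u_{\sigma,\lambda}$ on $\lambda B^n$ by $a|x|$, and call the result $v$. Since $a\le\rho$, the function $v$ is convex, and $v\ge a|\cdot|$. By Lemma~\ref{basic}(a),
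\begin{equation}\label{conical}
\oZ(u_{\sigma,\lambda};t_0,t)=\oZ(v^{[t]})-\oZ(v^{[t_0]}).
\end{equation}
Functions that vanish at the origin and dominate $\rho|\cdot|/4$ converge to $\ind_{\{0\}}$ as $\rho\to\infty$. So if $\oZ$ extends continuously to $\Csc$, there is $\rho$ for which \eqref{conical} has absolute value at most $1$ for all $k,\sigma,\lambda,t$. Then $a_k(\rho)$ is bounded by \eqref{inverse}.

If $\oZ$ extends continuously to $\Cco$, fix $\rho$ and let $k\to\infty$, with arbitrary choices of $\sigma,\lambda,t$. Along any subsequence on which $a$ tends to some $a_0$, both $v^{[t]}$ and $v^{[t_0]}$ converge to $a_0|\cdot|$. Hence \eqref{conical} tends to $0$ uniformly, and $a_k(\rho)\to0$ by \eqref{inverse}.\qed

\medskip
Theorem~\ref{clm} is contained in these results. For a vertically invariant valuation, $F_j(t,r)=t\,\alpha_j(r)$, and so $N(F_j;2^k,2^{k+1},\rho)=2^k\sup_{r\ge\rho}|\alpha_j(r)|/r$. Both conditions in (a) then say that the $\alpha_j$ have compact support.

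\subsection{Proof of Corollary \ref{logconcave}}
Given $\mathrm Y$, set $\oZ(u):=\mathrm Y(e^{-u})$. This is a continuous, rigid motion invariant valuation with $\oZ(u+c)=e^{-qc}\,\oZ(u)$. Its restriction to $\Cb$ is smooth, so Proposition~\ref{smooth} applies. By uniqueness, $\zeta_j(t+c,r)=e^{-qc}\zeta_j(t,r)$. That is, $\zeta_j(t,r)=e^{-qt}\alpha_j(r)$ with $\alpha_j$ as in the statement, and likewise $\zeta_0(t)=\alpha_0e^{-qt}$.

For any such integrands and any $\rho>0$, we have $a_k(\rho)=O(2^{k(n-1)}\exp(-q2^k))$. By Theorem~\ref{growth}(b), they define a continuous, rigid motion invariant valuation on $\Cco$. The same is true for $|\alpha_j|$, so the integrals \eqref{U} converge absolutely by monotone convergence. It remains to note that $f_E=\exp(-\proj_Eu)$ for $f=e^{-u}$.\qed

\subsection{Examples}\label{examples}

\subsubsection{Distributions Occur}
Let $F(t,r):=g(t)\beta(r)$, where $g\in C(\R)$ with $g(0)=0$ and $0\ne\beta\in C_c^1((0,\infty))$. Since the slopes of a chain are monotone, summation by parts bounds $\|F\|_m$ by $\max_{[-m,m]}|g|$ times the total variation of $\beta(r)/r$. Applying this to $g(\cdot+h)-g$ shows that $F\in\cD$. As $a_k(\rho)=0$ for large $\rho$, each $\oW_{j,F}$ extends continuously to $\Csc$. If $g$ is nowhere differentiable, its uniquely determined integrand $g'(t)\beta(r)$ is not even a measure.

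\subsubsection{Sharpness of Theorem \ref{growth}(a)}
Let $\varepsilon_k\ge0$, let $\beta\ge0$ be continuous with support in $[1,2]$ and integral $1$, and consider $\oZ=\oU_{n,\zeta}$ with
$$\zeta(t,r)=\zeta(t):=\sum\nolimits_{k}\pm\,\varepsilon_k\,2^{-k}\beta(2^{-k}t)\,t^{1-n}.$$
The numbers $a_k(\rho)$ do not depend on the signs, and $2^{1-n}\varepsilon_k\le\rho\,a_k(\rho)\le\varepsilon_k$. For $u\in\Csc$, the function $R(\tau):=V_n(\{u\le\tau\})^{1/n}$ is concave by the Brunn--Minkowski inequality, and for large $s$,
$$\oZ(u;s,t)=n\int_s^t\tau^{n-1}\zeta(\tau)\,\big(R(\tau)/\tau\big)^{n-1}R'(\tau)\d\tau.$$
Both $R(\tau)/(\tau-\min u)$ and $R'(\tau)$ decrease to $0$. Hence $(R/\tau)^{n-1}R'$ has bounded variation near infinity and tends to $0$.

If $\varepsilon_k$ is bounded, choose the signs so that $\sum\pm\varepsilon_k$ has bounded partial sums. Then $\oZ(u^{[t]})$ converges by Dirichlet's test, and $\oZ$ extends by Proposition~\ref{hump}. If $\sum\varepsilon_k=\infty$, take all signs positive and choose $\delta_k\downarrow0$ with $\sum\varepsilon_k\delta_k^n=\infty$. There is a radial $u\in\Csc$ with $\min u=0$ and $R'=\delta_k$ on $(2^k,2^{k+1})$. On this interval, $R(\tau)\ge\delta_k\tau$. So $\oZ(u^{[t]})\to\infty$, and $\oZ$ does not extend. For $\varepsilon_k=1$, both cases occur with the same numbers $a_k(\rho)$.

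\subsubsection{Radial Functions Do Not Decide Convergence}
For non-negative integrands that depend on $t$ alone, convergence on $\Cco$ can be tested on the single function $|x|$; see \cite{CLM0}. In contrast, there is a non-negative $\zeta\in\cC$ for which $\int_{\dom u}\zeta(u,|\nabla u|)\d x$ is finite for every radial $u\in\Cco$ but infinite for some $u\in\Csc$.

Let $w\colon\R\to\R$ be the convex function with $w(0)=0$ that has slope $-1$ on $(-\infty,8)$ and slope $-1/k$ on $(8^k,8^{k+1})$ for $k\ge1$. For $x=(x_1,x')\in\R\times\R^{n-1}$, set
$$v(x):=\max\{w(x_1)+5|x'|,\,|x|\}.$$
The set where $x_1$ and $|x'|$ both lie in $(8^k,2\cdot8^k)$ has volume $c\,8^{kn}$ with $c>0$. On it, $3\cdot8^k<v<10\cdot8^k$ and $|\nabla v|=r_k:=(25+k^{-2})^{1/2}$. Note that $r_k$ is strictly decreasing.

Split $\N$ into consecutive blocks $G_i$ of $i^{n+3}$ integers. For each $i$, choose pairwise disjoint bounded open intervals $J_k\ni ir_k$ for $k\in G_i$. Choose continuous functions $0\le\zeta_k\le i^{-2}8^{-kn}$, supported in $[2\cdot8^k,11\cdot8^k]\times J_k$, that attain this bound on $[3\cdot8^k,10\cdot8^k]\times\{ir_k\}$. Then $\zeta:=\sum_k\zeta_k\in\cC$.

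For radial $u$, the value $|\nabla u|$ does not decrease as $u$ increases. So at most one $k$ from each block contributes, and the integral is at most
$$\sum\nolimits_ii^{-2}\,\sup\nolimits_k8^{-kn}\,V_n(\{u\le11\cdot8^k\})<\infty.$$
On the other hand, let $v_i$ be the truncation of $x\mapsto v(ix)$ at the level $11\cdot8^{\max G_i}$. Then $v_i\to\ind_{\{0\}}$, while $\oU_{n,\zeta}(v_i)\ge i^{n+3}\cdot i^{-2}\cdot c\,i^{-n}=c\,i$. Thus $\oU_{n,\zeta}$ has no continuous extension to $\Csc$. By Proposition~\ref{hump}, the integral is infinite for some $u\in\Csc$.

\end{document}
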